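\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\supplus}[1]{\sup_{#1}{}^{\!+}}

\begin{document}
\title[Dimension-free maximal theorems]{Dimension-free maximal theorems for Cartesian powers of graphs and for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrow, Kolla and Schulman conjectured that the spherical maximal operator on the Cartesian powers $X^n$ of a finite connected graph is bounded independently of $n$. This is known for complete graphs, and Greenblatt found that it can fail. We determine exactly when it holds: for $1<p<\infty$, the $\ell_p$-norms stay bounded if and only if the size of a sphere in $X$ depends only on its radius. In particular, the conjecture is true for every vertex-transitive graph. We deduce this from a maximal theorem for all permutation-invariant averages on the powers of a finite group. We also show that the maximal operator over all conjugacy classes of the symmetric group $\Sym_n$ is bounded on $L_p$, for every $p>1$, with a constant depending only on $p$. The inequalities hold for arbitrary trace-preserving actions on semifinite von Neumann algebras. The proofs combine spectral estimates, Littlewood--Paley $g$-functions and interpolation of noncommutative maximal norms with a combinatorial reduction to one parameter and bounds on characters.
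\end{abstract}

\maketitle

\section{Introduction}
Stein \cite{St83} discovered that the Hardy--Littlewood maximal operator over Euclidean balls in $\mathbb R^n$ has an $L_p$-bound independent of $n$ for every $p>1$. His proof passes through averages over spheres, which are singular and cannot be treated by covering lemmas. The tool that replaces covering goes back to \cite{St61}. One compares the singular averages with their Ces\`aro means, controls their radial derivatives in $L_2$ by the spectral theorem, and interpolates. Nevo and Stein \cite{NeS94,NeS97} used this method to prove ergodic theorems for spheres in free groups and in simple Lie groups of rank one.

Harrow, Kolla and Schulman \cite{HKS14} brought the method to combinatorics, and proved that the spherical maximal operator on the hypercube $\{0,1\}^n$ is bounded on $\ell_2$ independently of $n$. They conjectured that the same is true for the Cartesian powers of any finite connected graph, with a constant depending on the graph. Krause \cite{Kr13} extended the hypercube theorem to $p>1$, and Greenblatt, Kolla and Krause \cite{GKK14} treated the powers of complete graphs. In the opposite direction, Greenblatt \cite{Gr16} showed that for some graphs the norms grow exponentially, so some regularity has to be assumed. To our knowledge it has remained open which graphs satisfy the conjecture, and even whether all Cayley graphs do. For a complete graph, the spherical averages are polynomials in a single self-adjoint operator. For a general graph they need not commute.

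On von Neumann algebras, Stein's method became available through the maximal ergodic theorems of Junge and Xu \cite{JX07}. Gao and Xu \cite{GX} obtained operator-valued versions of the results for complete graphs. Hong and Ray \cite{HR25} carried the method over to actions of semisimple Lie groups. In rank one, they dominate the uniform averages of spheres by the ergodic averages of a one-parameter subgroup, estimate $g$-functions of all the required orders by means of spherical functions, and interpolate the resulting noncommutative maximal norms. We adapt their scheme to finite groups of unbounded size.

Our first theorem concerns the powers of a finite group $G$, which need not be abelian. A probability measure on $G^n$ is \emph{exchangeable} if it is invariant under permutations of the coordinates. Throughout, $(\M,\tau)$ is a semifinite von Neumann algebra. The notation is explained in Section~\ref{sec:prelim}; when $\M$ is commutative, $\|\sup^+_\lambda x_\lambda\|_p$ is simply $\|\sup_\lambda|x_\lambda|\|_p$.

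\begin{thm}[Exchangeable averages]\label{thm:group}
Let $G$ be a finite group and $1<p\le\infty$. There is a constant $C_p(G)$ such that, for every $n$ and every trace-preserving action $\alpha$ of $G^n$ on $\M$,
\[
\Big\|\supplus{\mu}\alpha(\mu)x\Big\|_p\le C_p(G)\|x\|_p,\qquad x\in L_p(\M),
\]
where $\mu$ runs over all exchangeable probability measures on $G^n$.
\end{thm}

Now let $X$ be a finite connected graph with path metric $d$. The metric of the Cartesian power $X^n$ is $d(v,w)=\sum_i d(v_i,w_i)$. For $f:X^n\to\mathbb C$, let $M_nf(v)$ be the largest of the averages of $|f|$ over the nonempty spheres centered at $v$. The graph $X$ is called \emph{distance degree regular} if, for each $j$, the number $|\{w\in X:d(v,w)=j\}|$ does not depend on $v\in X$. Vertex-transitive graphs and distance-regular graphs have this property. The next theorem settles the problem of Harrow, Kolla and Schulman.

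\begin{thm}[Cartesian powers of graphs]\label{thm:graph}
Let $X$ be a finite connected graph and $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is distance degree regular, then $\sup_n\|M_n\|_{\ell_p(X^n)\to\ell_p(X^n)}<\infty$. The corresponding inequality also holds for functions with values in $L_p(\M)$.
\item Otherwise there is $\gamma=\gamma(X,p)>1$ such that $\|M_n\|_{\ell_p(X^n)\to\ell_p(X^n)}\ge\gamma^n$ for all $n$.
\end{enumerate}
\end{thm}

The new assertion is (i). Part (ii) is the phenomenon found in \cite{Gr16}, and we include its short proof for completeness.

Theorem~\ref{thm:group} also leads to a result for a family of groups that are not products. For a conjugacy class $C$ of the symmetric group $\Sym_n$, let $\sigma_C$ be the uniform probability measure on $C$. These are the spherical averages of the Gelfand pair $(\Sym_n\times\Sym_n,\Sym_n)$, and their number grows faster than any power of $n$.

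\begin{thm}[Conjugacy classes]\label{thm:sym}
For $1<p\le\infty$ there is a constant $C_p$ such that, for every $n$ and every trace-preserving action $\alpha$ of $\Sym_n$ on $\M$,
\[
\Big\|\supplus{C}\alpha(\sigma_C)x\Big\|_p\le C_p\|x\|_p,\qquad x\in L_p(\M),
\]
where $C$ runs over all conjugacy classes of $\Sym_n$.
\end{thm}

This gives a dimension-free spherical maximal inequality for all bi-invariant metrics on $\Sym_n$ at once, including that of the transposition graph. As far as we know, Theorems~\ref{thm:group} and~\ref{thm:sym} are new already for measure-preserving actions and $p=2$. The restriction $p>1$ cannot be removed; see Remark~\ref{rem:sharp}.

Let us describe the proofs. The analytic core is a theorem on \emph{directed} spherical averages, in which one automorphism of finite order is applied in each of $k$ random coordinates. These operators are not self-adjoint, but they commute, and the scheme of \cite{HR25} can be run along arithmetic progressions of radii. We use finite differences in place of fractional integration, and no theorem of \cite{HR25} is needed as an input. Next, we use the splitting behind Walker's alias method \cite{Wa77} to write every exchangeable measure as an average of products of boundedly many directed spheres. This step removes both the many parameters and the noncommutativity of $G$. For $\Sym_n$, it takes care of cycles of bounded length. Long cycles are handled by a chaining argument over the irreducible characters, based on estimates of Larsen--Shalev and Liebeck--Shalev.

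The closest precedent for Theorem~\ref{thm:group} that we know is due to Niksi\'nski and Wr\'obel \cite{NW25}. They bound a multiparameter maximal function on $\mathbb Z^n$ indexed by the multiplicities of finitely many values $|v_i|$. In their setting the averages commute and are self-adjoint. For recent dimension-free results on Euclidean balls and spheres in $\mathbb Z^n$, see \cite{HNW26,JS26}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:L2} contains the $L_2$-estimates for directed spherical averages, and Section~\ref{sec:Lp} their maximal theorem. Theorems~\ref{thm:group}, \ref{thm:graph} and \ref{thm:sym} are proved in Sections~\ref{sec:group}, \ref{sec:graph} and \ref{sec:sym}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative maximal norms}
Let $\tau$ be a normal semifinite faithful trace on $\M$, and let $L_p(\M)$ be the associated $L_p$-space. We write $p'$ for the conjugate exponent of $p$. For a family $(x_\lambda)$ in $L_p(\M)$, the quantity $\|\sup^+_\lambda x_\lambda\|_p$ is the infimum of $\|a\|_{2p}\sup_\lambda\|y_\lambda\|_\infty\|b\|_{2p}$ over all factorizations $x_\lambda=ay_\lambda b$. It is the norm of the space $L_p(\M;\ell_\infty)$. For self-adjoint families,
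\begin{equation}\label{eq:sup}
\Big\|\supplus{\lambda}x_\lambda\Big\|_p=\inf\{\|a\|_p:\ a\in L_p(\M)_+,\ -a\le x_\lambda\le a\text{ for all }\lambda\}.
\end{equation}
We use two results of Junge and Xu.

\begin{thm}[\cite{JX07}]\label{thm:JX}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spaces $L_p(\M;\ell_\infty)$, $1\le p\le\infty$, form a complex interpolation scale.
\item If $T$ is a trace-preserving automorphism of $\M$ and $1<p<\infty$, then
\[
\Big\|\supplus{N\ge1}\frac1N\sum_{k=0}^{N-1}T^kx\Big\|_p\le c_p\|x\|_p,
\]
where $c_p$ depends only on $p$.
\end{enumerate}
\end{thm}

For finitely many self-adjoint $y_j\in L_2(\M)$ and real numbers $v_j$, we have
\begin{equation}\label{eq:CS}
\pm\sum_jv_jy_j\le\Big(\sum_jv_j^2\Big)^{1/2}\Big(\sum_jy_j^2\Big)^{1/2}.
\end{equation}
This follows from $\sum_{i<j}(v_iy_j-v_jy_i)^2\ge0$ and the operator monotonicity of the square root.

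\subsection{Actions and maximal constants}
Let $\alpha$ be an action of a finite group $H$ on $\M$ by trace-preserving $*$-automorphisms. For a real measure $\mu$ on $H$, put $\alpha(\mu)=\sum_h\mu(h)\alpha(h)$. Its norm on every $L_p(\M)$ is at most $\|\mu\|_1$.

Let $1<p<\infty$, and let $\mathcal T$ be a family of positive maps on $L_p(\M)$. We say that $\mathcal T$ has \emph{maximal constant} $A$ if for every $x\in L_p(\M)_+$ there is $a\in L_p(\M)_+$ such that
\[
Tx\le a\quad(T\in\mathcal T),\qquad\|a\|_p\le A\|x\|_p.
\]
Every element of $L_p(\M)$ is a combination of four positive elements of no larger norm. So by \eqref{eq:sup} this property is equivalent, up to an absolute factor, to the maximal inequality for $\mathcal T$.

\begin{lem}\label{lem:rules}
Suppose that $\mathcal T$ and $\mathcal T'$ have maximal constants $A$ and $A'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The convex hull of $\mathcal T$ has maximal constant $A$, and $\mathcal T\cup\mathcal T'$ has maximal constant $A+A'$.
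\item The family $\{TT':T\in\mathcal T,\ T'\in\mathcal T'\}$ has maximal constant $AA'$.
\item If each of finitely many families $(T_{\pi,\lambda})_\lambda$ has maximal constant $A$, then so does their average $(\E_\pi T_{\pi,\lambda})_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use the same majorant, respectively the sum of the two majorants. For (ii), choose $a'$ with $T'x\le a'$ for all $T'$, and then $a$ with $Ta'\le a$ for all $T$. For (iii), average the majorants.
\end{proof}

All the averages in Theorems~\ref{thm:group} and~\ref{thm:sym} are contractions on $\M$, and they are convex combinations of finitely many averages. By Theorem~\ref{thm:JX}(i), it therefore suffices to prove these theorems for $1<p<2$.

\subsection{Characters of symmetric groups}
The irreducible characters $\chi_\lambda$ of $\Sym_s$ are real and are indexed by the partitions $\lambda$ of $s$. We denote the conjugate partition by $\lambda'$, so that $\chi_{\lambda'}=\operatorname{sgn}\cdot\chi_\lambda$.

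\begin{thm}\label{thm:char}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Larsen--Shalev \cite{LaS08})} Let $\varepsilon>0$. For all large $s$, every $w\in\Sym_s$ without fixed points and every irreducible character $\chi$ satisfy $|\chi(w)|\le\chi(1)^{1/2+\varepsilon}$.
\item \textup{(Liebeck--Shalev \cite{LiS04})} For every $a>0$, the sums $\sum_\lambda\chi_\lambda(1)^{-a}$ are bounded uniformly in $s$. Hence at most $C_aD^a$ irreducible characters of $\Sym_s$ have degree at most $D$.
\item \textup{(\cite{Ra77}, \cite[Section 2]{LiS04})} For every $B>0$ there is an integer $K\ge1$ such that, for all large $s$, the inequality $\chi_\lambda(1)\le2s^B$ implies $\max(\lambda_1,\lambda_1')\ge s-K$.
\end{enumerate}
\end{thm}

We also need the following classical fact.

\begin{lem}\label{lem:lowlevel}
Suppose that $\max(\lambda_1,\lambda_1')\ge s-K$. On permutations all of whose cycles have length greater than $K$, the value of $\chi_\lambda$ depends only on the sign.
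\end{lem}
\begin{proof}
We may assume that $\lambda_1\ge s-K$. By Young's rule, $\chi_\lambda$ is an integer combination of the permutation characters on ordered set partitions of shapes $\kappa$ with $\kappa_1\ge s-K$. A permutation with no cycle of length at most $K$ has no nonempty invariant set of size at most $K$. So each of these permutation characters vanishes on it, except for the one with $\kappa=(s)$, which equals $1$.
\end{proof}

\section{$L_2$-bounds for directed spherical averages}\label{sec:L2}
Fix an integer $q\ge2$. Let $u_1,\dots,u_n$ be commuting trace-preserving automorphisms of $\M$ with $u_i^q=\mathrm{id}$. The \emph{directed spherical averages} are
\[
S_k=\binom nk^{-1}\sum_{|I|=k}\ \prod_{i\in I}u_i=\E_\pi\, u_{\pi(1)}\cdots u_{\pi(k)},\qquad0\le k\le n,
\]
where $\pi$ is uniformly distributed in $\Sym_n$.

\subsection{Spectral estimates}
The space $L_2(\M)$ is the orthogonal sum of the joint eigenspaces of the unitaries $u_i$. They are indexed by the $n$-tuples $\omega=(\omega_1,\dots,\omega_n)$ of $q$-th roots of unity, and $S_k$ acts on the eigenspace of $\omega$ by the scalar
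\[
\varphi_k(\omega)=\E_\pi\,\omega_{\pi(1)}\cdots\omega_{\pi(k)}.
\]
Let $D(\omega)$ be $n$ minus the size of a largest level set of $i\mapsto\omega_i$.

\begin{lem}\label{lem:decay}
There is $c=c(q)\in(0,1)$ such that, for $0\le k\le n/2$,
\[
|\varphi_k(\omega)|\le3\exp\big(-cD(\omega)k/n\big).
\]
\end{lem}
\begin{proof}
Write $D=D(\omega)$. There is a union $A$ of level sets with $D/3\le|A|\le n/2$. Indeed, if a largest level set has at least $n/3$ elements, take the smaller of this set and its complement. Otherwise, add level sets until the size first reaches $n/3$, and again take the smaller of the resulting set and its complement.

Since $2k\le n$, we have
\[
\varphi_k(\omega)=\E_\pi\prod_{a=1}^k\frac{\omega_{\pi(2a-1)}+\omega_{\pi(2a)}}2,
\]
because each of the $2^k$ products in the expansion has expectation $\varphi_k(\omega)$. Every factor has modulus at most $1$. Its modulus is at most $\kappa=\cos(\pi/q)<1$ if exactly one of its two indices lies in $A$.

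Put $t=\lfloor k/4\rfloor$. First reveal $\pi(1),\pi(3),\dots,\pi(2t-1)$, and let $H$ be the number of these that lie in $A$. Then reveal the partners of these $H$ indices one at a time. At each step fewer than $2t\le n/4$ indices have been used, so the partner lies outside $A$ with conditional probability at least $1/4$. With $\beta=(3+\kappa)/4$, we obtain
\[
|\varphi_k(\omega)|\le\E\beta^H\le\Big(1-(1-\beta)\frac{|A|}n\Big)^t\le\exp\Big(-\frac{(1-\beta)Dt}{3n}\Big).
\]
The second inequality is Maclaurin's inequality for the $t$-th elementary symmetric mean of $|A|$ copies of $\beta$ and $n-|A|$ copies of $1$. As $t\ge k/4-1$ and $D\le n$, we may take $c=(1-\beta)/12$.
\end{proof}

If all the $\omega_i$ equal $\zeta$, then $\varphi_k(\omega)=\zeta^k$. To remove this oscillation we take differences with step $q$.

\begin{lem}\label{lem:diff}
Let $m\ge1$ and $qm\le k\le n/2$, and put $D=D(\omega)$. Then
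\[
\Big|\sum_{t=0}^m(-1)^t\binom mt\varphi_{k-qt}(\omega)\Big|\le C_{m,q}\Big(\frac Dn\Big)^m\exp\big(-cDk/n\big).
\]
\end{lem}
\begin{proof}
For $1\le b\le m$, let $\Omega_b$ be the product of $\omega_{\pi(a)}$ over $q(b-1)<a\le qb$. Expanding the first product below, we see that the sum in question equals
\[
\E_\pi\Big[\prod_{b=1}^m(\Omega_b-1)\prod_{a=qm+1}^k\omega_{\pi(a)}\Big].
\]
Fix a largest level set, and call the $D$ indices outside it exceptional. We have $\Omega_b=1$ unless one of its $q$ indices is exceptional. Any $m$ given positions all carry exceptional indices with probability at most $(D/n)^m$. Therefore
\[
\E_\pi\prod_{b=1}^m|\Omega_b-1|\le(2q)^m(D/n)^m.
\]
Given $\pi(1),\dots,\pi(qm)$, the conditional expectation of the second product is $\varphi_{k-qm}(\omega')$, where $\omega'$ consists of the remaining $n-qm$ entries. Here $D(\omega')\ge D-qm$ and $k-qm\le(n-qm)/2$. By Lemma~\ref{lem:decay},
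\[
|\varphi_{k-qm}(\omega')|\le3\exp\big(-c(D-qm)(k-qm)/n\big)\le3e^{2qm}\exp(-cDk/n).
\]
Multiplying the last two estimates gives the lemma.
\end{proof}

\subsection{The Littlewood--Paley $g$-functions}
Fix a residue $0\le\rho<q$. For $x\in L_2(\M)$, put
\begin{equation}\label{eq:y}
y_i=S_{\rho+qi}\,x,\qquad i\ge0,\quad\rho+qi\le n/2.
\end{equation}
From now on $i$ is restricted to this range. Let $Z$ be the backward shift, $(Zy)_i=y_{i-1}$, and let $\Delta=I-Z$. Define
\[
g_m(x)=\Big(\sum_{i\ge m}i^{2m-1}|(\Delta^my)_i|^2\Big)^{1/2}.
\]

\begin{prop}\label{prop:g}
For every $m\ge1$ we have $\|g_m(x)\|_2\le C_{m,q}\|x\|_2$.
\end{prop}
\begin{proof}
Let $x_\omega$ be the component of $x$ in the eigenspace of $\omega$, and put $\xi_\omega=D(\omega)/n\in[0,1]$. By orthogonality and Lemma~\ref{lem:diff},
\[
\|g_m(x)\|_2^2=\sum_{i\ge m}i^{2m-1}\|(\Delta^my)_i\|_2^2\le C_{m,q}\sum_\omega\|x_\omega\|_2^2\sum_{i\ge1}i^{2m-1}\xi_\omega^{2m}e^{-2c\xi_\omega i}.
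\]
The inner sum is bounded uniformly for $\xi_\omega\in[0,1]$.
\end{proof}

\section{Maximal theorem for directed spherical averages}\label{sec:Lp}

\subsection{The uniform averages}
We first realize the $S_k$ as compressions of the powers of one automorphism. This plays the role that the Cartan decomposition plays in \cite{HR25}.

\begin{lem}\label{lem:cesaro}
For $1<r<\infty$, the family $\frac1N\sum_{k=0}^{N-1}S_k$, $1\le N\le n+1$, has a maximal constant on $L_r(\M)$ depending only on $r$.
\end{lem}
\begin{proof}
Consider the algebra of functions $F:\Sym_n\to\M$ with the trace $\E_\pi\tau(F(\pi))$. Let $\eta$ be the cycle $a\mapsto a+1$ modulo $n$, and define a trace-preserving automorphism by
\[
(TF)(\pi)=u_{\pi(1)}\big(F(\pi\eta)\big).
\]
If $F$ is the constant function $x$, then $(T^kF)(\pi)=u_{\pi(1)}\cdots u_{\pi(k)}x$ for $k\le n$. Thus $S_kx=\E_\pi(T^kF)(\pi)$. For $x\ge0$, Theorem~\ref{thm:JX}(ii) gives a majorant of the ergodic averages of $F$. Its average over $\pi$ is the required majorant, since $\E_\pi$ is a positive contraction on $L_r$.
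\end{proof}

\subsection{Interpolation}
\begin{thm}\label{thm:directed}
For $1<p<2$, the family $(S_k)_{0\le k\le n}$ has a maximal constant on $L_p(\M)$ depending only on $p$ and $q$.
\end{thm}
\begin{proof}
We have $S_k=u_1\cdots u_n\widetilde S_{n-k}$, where $\widetilde S_k$ is defined using the inverses $u_i^{-1}$. By Lemma~\ref{lem:rules}, it is enough to treat the radii $k\le n/2$ in one residue class modulo $q$, that is, the sequence \eqref{eq:y}.

Choose $1<r<p$, define $\theta\in(0,1)$ by $1/p=(1-\theta)/r+\theta/2$, and fix an integer $m$ with $\theta(m-\frac12)>1$. Below, $C$ depends only on $p$ and $q$. For an integer $h\ge1$, put
\[
B_h=\frac1h\sum_{t=0}^{h-1}Z^t,\qquad Q_h=I-(I-B_h)^m.
\]
For $l\ge0$, set
\[
h(i,l)=\max\Big(1,\Big\lceil\frac{2^{-l}i}{4m}\Big\rceil\Big),\qquad(U_lx)_i=(Q_{h(i,l)}y)_i.
\]
Since $m(h(i,l)-1)\le i/4$, this expression involves only the $y_j$ with $3i/4\le j\le i$. As $Q_1=I$, we have $U_lx=y$ for all large $l$.

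\smallskip
\noindent\emph{The $L_r$-estimate.} The operator $Q_h$ is a linear combination of $B_h,\dots,B_h^m$. Its coefficients as a polynomial in $Z$ are therefore real and bounded by $2^m/h$. Let $x\ge0$, and let $a$ be the majorant from Lemma~\ref{lem:cesaro}. Then $y_j\ge0$ and $\sum_{j\le i}y_j\le q(i+1)a$. Hence
\[
\pm(U_lx)_i\le\frac{2^mq(i+1)}{h(i,l)}\,a\le C2^la.
\]
It follows that, for all $x\in L_r(\M)$,
\begin{equation}\label{eq:Lr}
\Big\|\supplus{i}(U_lx)_i\Big\|_r\le C2^l\|x\|_r.
\end{equation}
The same argument gives \eqref{eq:Lr} with $p$ in place of $r$.

\smallskip
\noindent\emph{The $L_2$-estimate.} Let $x$ be self-adjoint, and write $h=h(i,l)$. If $h=1$, then $y_i-(U_lx)_i=0$. If $h\ge2$, then $h\le2^{-l}i$, and
\[
I-B_h=\Delta\sum_{t=0}^{h-2}\frac{h-1-t}h\,Z^t.
\]
Raising this identity to the power $m$ gives
\[
y_i-(U_lx)_i=\sum_{t=0}^{m(h-2)}v_t\,(\Delta^my)_{i-t},\qquad0\le v_t\le h^{m-1}.
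\]
All the indices $i-t$ here are at least $3i/4+m$. By \eqref{eq:CS} and the operator monotonicity of the square root,
\[
\pm\big(y_i-(U_lx)_i\big)\le C(h/i)^{m-1/2}g_m(x)\le C2^{-l(m-1/2)}g_m(x).
\]
Splitting a general $x\in L_2(\M)$ into real and imaginary parts and using Proposition~\ref{prop:g}, we get
\begin{equation}\label{eq:L2}
\Big\|\supplus{i}\big(y_i-(U_lx)_i\big)\Big\|_2\le C2^{-l(m-1/2)}\|x\|_2.
\end{equation}

\smallskip
\noindent\emph{Conclusion.} By \eqref{eq:Lr} and \eqref{eq:L2}, the linear map $U_{l+1}-U_l$ has norm at most $C2^l$ from $L_r(\M)$ to $L_r(\M;\ell_\infty)$, and at most $C2^{-l(m-1/2)}$ from $L_2(\M)$ to $L_2(\M;\ell_\infty)$. By Theorem~\ref{thm:JX}(i), its norm from $L_p(\M)$ to $L_p(\M;\ell_\infty)$ is at most
\[
C2^{l(1-\theta)}2^{-l\theta(m-1/2)}\le C2^{-l\theta}.
\]
Summing the decomposition $y=U_0x+\sum_{l\ge0}(U_{l+1}-U_l)x$ proves the theorem.
\end{proof}

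\section{Maximal theorem for actions of $G^n$}\label{sec:group}
The \emph{type} of $g\in G^n$ is the function $\nu$ on $G$ that records how often each letter occurs among the coordinates of $g$. Let $\sigma_\nu$ be the uniform measure on the elements of type $\nu$. The exchangeable probability measures are exactly the convex combinations of the $\sigma_\nu$.

The next lemma is the integer form of the construction in \cite{Wa77}. What matters for us is that the blocks are fixed before the type is chosen.

\begin{lem}\label{lem:alias}
Let $\{1,\dots,n\}=J_1\sqcup\dots\sqcup J_N$, where the blocks may be empty and their sizes differ by at most $1$. Every word of length $n$ in an alphabet of $N$ letters can be rearranged so that at most two different letters occur in each block.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. For $N\ge2$, choose two distinct letters, one of least and one of greatest multiplicity. The first occurs at most $\lfloor n/N\rfloor\le|J_N|$ times, and the second at least $\lceil n/N\rceil\ge|J_N|$ times. Put all copies of the first letter in $J_N$, and fill the rest of $J_N$ with copies of the second. There remain $N-1$ letters and $N-1$ blocks, to which the induction hypothesis applies.
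\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $1<p<2$ and $N=|G|\ge2$. For $J\subset\{1,\dots,n\}$, $g,h\in G$ and $0\le k\le|J|$, let $\sigma^J_{g,h,k}$ be the law of the following random element of $G^n$. It equals $g$ on a uniformly random $k$-element subset of $J$, equals $h$ on the rest of $J$, and equals the identity outside $J$.

Let $h^J$ be the element equal to $h$ on $J$ and to the identity elsewhere. For $i\in J$, let $u_i$ be the action of $h^{-1}g$ placed in coordinate $i$. The $u_i$ commute, $u_i^N=\mathrm{id}$, and
\[
\alpha(\sigma^J_{g,h,k})=\alpha(h^J)\,S_k,
\]
where $S_k$ is the directed spherical average of $(u_i)_{i\in J}$. By Theorem~\ref{thm:directed} and Lemma~\ref{lem:rules}, the family
\[
\mathcal T_J=\{\alpha(\sigma^J_{g,h,k}):\ g,h\in G,\ 0\le k\le|J|\}
\]
has a maximal constant $A=A(p,N)$, which is independent of $J$ and $n$.

Fix blocks $J_1,\dots,J_N$ as in Lemma~\ref{lem:alias}. For each type $\nu$, that lemma gives triples $(g_b,h_b,k_b)$ such that the convolution of the measures $\sigma^{J_b}_{g_b,h_b,k_b}$ is supported on elements of type $\nu$. Coordinate permutations act transitively on these elements, so averaging over them produces $\sigma_\nu$. That is,
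\[
\alpha(\sigma_\nu)=\E_\pi\prod_{b=1}^N\alpha\big(\sigma^{\pi(J_b)}_{g_b,h_b,k_b}\big).
\]
For fixed $\pi$, the products on the right belong to $\mathcal T_{\pi(J_1)}\cdots\mathcal T_{\pi(J_N)}$, which has maximal constant $A^N$ by Lemma~\ref{lem:rules}(ii). By parts (iii) and (i) of that lemma, the same constant works for $(\alpha(\sigma_\nu))_\nu$ and for its convex hull.
\end{proof}

\section{Spherical averages on Cartesian powers of graphs}\label{sec:graph}
Suppose that $X$ is distance degree regular with diameter $\delta$. Let $\mathcal R$ be a nonempty subset of $\{0,\dots,\delta\}^n$ that is invariant under permutations of the coordinates. Define $A_{\mathcal R}f(v)$ to be the average of $f$ over
\[
\{w\in X^n:\ (d(v_1,w_1),\dots,d(v_n,w_n))\in\mathcal R\}.
\]
Spheres and balls in $X^n$ have this form, as do those of all the $\ell_r$-product metrics. So the following statement contains Theorem~\ref{thm:graph}(i).

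\begin{cor}\label{cor:graph}
For $1<p<\infty$ and $f\in L_p(\ell_\infty(X^n)\otimes\M)$,
\[
\Big\|\supplus{\mathcal R}A_{\mathcal R}f\Big\|_p\le C\|f\|_p,
\]
where $C$ depends only on $p$ and $|X|$.
\end{cor}
\begin{proof}
Let $k_j$ be the common size of the spheres of radius $j$ in $X$, and let $P_j$ be the operator of averaging over them. Its matrix is stochastic and symmetric, hence doubly stochastic. Let $G$ be the group of all permutations of the set $X$. By the Birkhoff--von Neumann theorem, there is a probability measure $\lambda_j$ on $G$ with
\[
P_jf(v)=\sum_{g\in G}\lambda_j(g)f(g^{-1}v).
\]
Let $G^n$ act on $\ell_\infty(X^n)\otimes\M$ by $\alpha(g)f(v)=f(g^{-1}v)$. Then $A_{\mathcal R}=\alpha(\mu)$, where $\mu$ is the probability measure proportional to
\[
\sum_{(j_1,\dots,j_n)\in\mathcal R}k_{j_1}\cdots k_{j_n}\ \lambda_{j_1}\otimes\dots\otimes\lambda_{j_n}.
\]
This measure is exchangeable, and Theorem~\ref{thm:group} applies.
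\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(ii)]
For $v\in X$, put $Z_v(z)=\sum_{w\in X}z^{d(v,w)}$. If $X$ is not distance degree regular, these polynomials are not all equal. Choose $z\in(0,1)$ at which their values are not all equal.

The stochastic matrix $P(v,w)=z^{d(v,w)}/Z_v(z)$ has positive entries. Its unique stationary measure is proportional to $Z_v(z)$, and hence is not uniform. So some column of $P$, say that of $w_0$, has sum $b>1$. For $f=1+\varepsilon1_{\{w_0\}}$,
\[
\|Pf\|_p^p-\|f\|_p^p=p\varepsilon(b-1)+O(\varepsilon^2).
\]
Thus $\gamma=\|Pf\|_p/\|f\|_p>1$ for small $\varepsilon>0$.

For each $v\in X^n$, the probability measure $P^{\otimes n}(v,\cdot)$ is proportional to $z^{d(v,\cdot)}$. It is therefore a convex combination of uniform measures on spheres centered at $v$. Consequently $M_n(f^{\otimes n})\ge(Pf)^{\otimes n}$, and $\|M_n\|_{p\to p}\ge\gamma^n$.
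\end{proof}

\section{Maximal theorem for actions of symmetric groups}\label{sec:sym}
Throughout this section $1<p<2$ is fixed.

\subsection{Cycles of bounded length}
\begin{prop}\label{prop:short}
For every $L$ there is a constant $A_L$, depending only on $L$ and $p$, with the following property. For every $n$ and every trace-preserving action $\alpha$ of $\Sym_n$, the family of the $\alpha(\sigma_C)$, where $C$ has no cycle longer than $L$, has maximal constant $A_L$.
\end{prop}
\begin{proof}
Let $Q=L!$, and let $G$ be the cyclic group generated by a $Q$-cycle $\eta\in\Sym_Q$. For $l\le L$, the element $\eta^{Q/l}$ consists of $Q/l$ cycles of length $l$.

Suppose that $C$ has $c_l$ cycles of length $l$, and write
\[
c_l=\frac Ql\,n_l+r_l,\qquad0\le r_l<\frac Ql.
\]
There are at most $Q^L$ possible vectors $r=(r_l)$, so by Lemma~\ref{lem:rules}(i) we may fix $r$. This also fixes $N=\sum_ln_l$, because $n=NQ+\sum_llr_l$.

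Embed $G^N$ in $\Sym_n$ by letting it act on $N$ disjoint sets of $Q$ points. Let $w$ be a fixed permutation of the remaining points with $r_l$ cycles of length $l$ for each $l$. Let $\nu$ be the type with $n_l$ letters equal to $\eta^{Q/l}$ for each $l$. Then $wg\in C$ for every $g\in G^N$ of type $\nu$, and so
\[
\alpha(\sigma_C)=\E_\pi\,\alpha(\pi w)\,\alpha(\sigma_\nu)\,\alpha(\pi^{-1}).
\]
Now apply Theorem~\ref{thm:group} and Lemma~\ref{lem:rules}.
\end{proof}

\subsection{Long cycles}
Let $K$ be given by Theorem~\ref{thm:char}(iii) with $B=6p'$. For $\epsilon=\pm1$, let $\mathcal P_{s,\epsilon}$ be the set of the measures $\sigma_C$ on $\Sym_s$ such that $C$ has sign $\epsilon$ and all its cycles are longer than $K$.

If $s\ge2(K+1)(K+2)$, the interval $[s/(K+2),s/(K+1)]$ contains two consecutive integers. Each of them is the number of parts of a partition of $s$ into parts $K+1$ and $K+2$. Hence, for each sign $\epsilon$, we can fix a measure $\mu_{s,\epsilon}\in\mathcal P_{s,\epsilon}$ whose class has only cycles of these two lengths. We now show that it approximates all the members of $\mathcal P_{s,\epsilon}$ simultaneously.

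\begin{prop}\label{prop:long}
There are $s_0\ge2(K+1)(K+2)$ and $C$, depending only on $p$, with the following property. Let $s>s_0$, let $\alpha$ be a trace-preserving action of $\Sym_s$, and let $x\in L_p(\M)_+$. Then there is $b\in L_p(\M)_+$ with $\|b\|_p\le Cs^{-2}\|x\|_p$ such that
\[
\alpha(\mu)x\le\alpha(\mu_{s,\epsilon})x+b\qquad\text{for all }\epsilon=\pm1\text{ and }\mu\in\mathcal P_{s,\epsilon}.
\]
\end{prop}
\begin{proof}
It suffices to treat one sign. Write $\mathcal P=\mathcal P_{s,\epsilon}$, and let $V$ be its real linear span. For $\mu\in V$ and an irreducible character $\chi$, put
\[
\widehat\mu(\chi)=\frac1{\chi(1)}\sum_w\mu(w)\chi(w).
\]
Since $\mu$ is central, $\alpha(\mu)$ acts by this scalar on the $\chi$-isotypic component of $L_2(\M)$. By Theorem~\ref{thm:char}(i), for large $s$,
\begin{equation}\label{eq:ratio}
|\widehat\mu(\chi)|\le\chi(1)^{-1/3}\qquad(\mu\in\mathcal P).
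\end{equation}
Let $t_0=\lceil6p'\log_2s\rceil$. For $t\ge t_0$, define the linear map
\[
\Phi_t(\mu)=\big(\widehat\mu(\chi)\big)_{\chi(1)\le2^t},\qquad\mu\in V,
\]
and let $d_t$ be its rank. Theorem~\ref{thm:char}(ii) gives
\begin{equation}\label{eq:rank}
1\le d_t\le C2^{t/(6p')}.
\end{equation}

\smallskip
\noindent\emph{Choice of approximants.} We use Auerbach's maximal-volume argument. Among the subsets of $\mathcal P$ that $\Phi_t$ maps bijectively onto a basis of $\Phi_t(V)$, choose one, $\mathcal B_t$, for which the determinant of this basis has the largest absolute value. Let $R_t:V\to\operatorname{span}\mathcal B_t$ be the linear map determined by $\Phi_tR_t=\Phi_t$. By Cramer's rule, for $\mu\in\mathcal P$,
\begin{equation}\label{eq:cramer}
R_t\mu=\sum_{\beta\in\mathcal B_t}c_{t,\beta}(\mu)\,\beta,\qquad|c_{t,\beta}(\mu)|\le1.
\end{equation}
We have $\Phi_tR_{t+1}=\Phi_t$, and therefore $R_tR_{t+1}=R_t$. For large $t$ the map $\Phi_t$ is injective, so $R_t$ is the identity.

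Since $2^{t_0}\le2s^{6p'}$, the choice of $K$ and Lemma~\ref{lem:lowlevel} show that $\Phi_{t_0}$ is constant on $\mathcal P$ when $s$ is large. We may thus take $\mathcal B_{t_0}=\{\mu_{s,\epsilon}\}$, and then $R_{t_0}\mu=\mu_{s,\epsilon}$ for every $\mu\in\mathcal P$. Telescoping gives the finite sum
\begin{equation}\label{eq:chain}
\mu-\mu_{s,\epsilon}=\sum_{t\ge t_0}(I-R_t)R_{t+1}\mu=\sum_{t\ge t_0}\ \sum_{\beta\in\mathcal B_{t+1}}c_{t+1,\beta}(\mu)\,(\beta-R_t\beta).
\end{equation}
Only the scalar coefficients on the right depend on $\mu$.

\smallskip
\noindent\emph{Estimate of the increments.} Let $\beta\in\mathcal B_{t+1}$. By \eqref{eq:cramer}, we have $\|\beta-R_t\beta\|_1\le1+d_t$. The transform of $\beta-R_t\beta$ vanishes when $\chi(1)\le2^t$. By \eqref{eq:ratio} and \eqref{eq:cramer}, it is at most $(1+d_t)2^{-t/3}$ in modulus at all other characters. Interpolating between $L_1(\M)$ and $L_2(\M)$, we obtain
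\[
\|\alpha(\beta-R_t\beta)x\|_p\le(1+d_t)\,2^{-2t/(3p')}\|x\|_p.
\]
Put
\[
b=\sum_{t\ge t_0}\ \sum_{\beta\in\mathcal B_{t+1}}\big|\alpha(\beta-R_t\beta)x\big|.
\]
The elements $\alpha(\beta-R_t\beta)x$ are self-adjoint, and $cy\le|y|$ whenever $y$ is self-adjoint and $-1\le c\le1$. So \eqref{eq:chain} gives $\alpha(\mu-\mu_{s,\epsilon})x\le b$ for all $\mu\in\mathcal P$. Finally, by \eqref{eq:rank},
\[
\|b\|_p\le\sum_{t\ge t_0}d_{t+1}(1+d_t)2^{-2t/(3p')}\|x\|_p\le C\sum_{t\ge t_0}2^{-t/(3p')}\|x\|_p\le Cs^{-2}\|x\|_p.\qedhere
\]
\end{proof}

\subsection{Arbitrary conjugacy classes}
\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $x\in L_p(\M)_+$, and put $L=s_0$, so that $L\ge K+2$. Proposition~\ref{prop:short} gives an element $a_0$, with $\|a_0\|_p\le A_L\|x\|_p$, that majorizes $\alpha(\sigma_C)x$ for every class $C$ with no cycle longer than $L$.

For $s_0<s\le n$ and $\pi\in\Sym_n$, apply Proposition~\ref{prop:long} to the symmetric group of $\{1,\dots,s\}$ and the element $\alpha(\pi^{-1})x$. Call the resulting element $b_{s,\pi}$. Next apply Proposition~\ref{prop:short} to the symmetric group of $\{s+1,\dots,n\}$ and the element $b_{s,\pi}$. We obtain $a_{s,\pi}\ge0$ such that
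\[
\alpha(\sigma_{C''})b_{s,\pi}\le a_{s,\pi},\qquad\|a_{s,\pi}\|_p\le Cs^{-2}\|x\|_p,
\]
for every class $C''$ of that group with no cycle longer than $K$. When $s=n$, we take $a_{s,\pi}=b_{s,\pi}$. Define
\[
a=a_0+\sum_{s_0<s\le n}\E_\pi\,\alpha(\pi)a_{s,\pi}.
\]
Since $\sum_ss^{-2}<\infty$, we have $\|a\|_p\le C_p\|x\|_p$.

Now let $C$ be any conjugacy class of $\Sym_n$, and let $s$ be the number of points that lie in cycles longer than $K$. If $s\le s_0$, then no cycle is longer than $L$, and $\alpha(\sigma_C)x\le a_0\le a$.

Suppose that $s>s_0$. Let $C'$ be the class on $\{1,\dots,s\}$ formed by the cycles longer than $K$, and let $\epsilon$ be its sign. Let $C''$ be the class on $\{s+1,\dots,n\}$ formed by the other cycles. Then
\begin{align*}
\alpha(\sigma_C)x&=\E_\pi\,\alpha(\pi)\,\alpha(\sigma_{C''})\,\alpha(\sigma_{C'})\,\alpha(\pi^{-1})x\\
&\le\E_\pi\,\alpha(\pi)\,\alpha(\sigma_{C''})\,\alpha(\mu_{s,\epsilon})\,\alpha(\pi^{-1})x+\E_\pi\,\alpha(\pi)a_{s,\pi}.
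\end{align*}
The first term on the last line is $\alpha(\sigma_{\widetilde C})x$ for a class $\widetilde C$ with no cycle longer than $K+2$. It is therefore at most $a_0$. Thus $\alpha(\sigma_C)x\le a$ for every $C$.
\end{proof}

Applying Theorem~\ref{thm:sym} to the regular action and using Chebyshev's inequality, we obtain the analogue for permutations of the combinatorial statement in \cite{HKS14}.

\begin{cor}
Let $1<p<\infty$ and $\delta>0$, and let $A\subset\Sym_n$. For all but at most $C_p^p\delta^{-p}|A|$ permutations $w$, we have $|A\cap wC|\le\delta|C|$ for every conjugacy class $C$.
\end{cor}

\begin{rem}\label{rem:sharp}
The hypotheses cannot be relaxed in the following respects.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no dimension-free weak type $(1,1)$ bound in Theorem~\ref{thm:sym}. The maximal function of the point mass at the identity equals $1/|C|$ on each class $C$. If $P(n)$ is the number of classes, some dyadic interval contains the sizes of at least $P(n)/(1+\log_2n!)$ of them. The weak $L_1$-norm of the maximal function is at least half this number, which tends to infinity.
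\item The same test on $\{0,1\}^n$, using the $\asymp\sqrt n$ spheres with radii near $n/2$, excludes such a bound in Theorems~\ref{thm:group} and~\ref{thm:graph}.
\item The constants in Theorems~\ref{thm:group} and~\ref{thm:graph} must depend on $G$ and $X$. On a cycle with $N$ vertices, the spherical maximal function of a point mass is at least $1/2$ everywhere, so $\|M_1\|_{p\to p}\ge N^{1/p}/2$. We have not tried to optimize this dependence.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}
\bibitem{GX} L. Gao and B. Xu, \emph{Dimension-free maximal inequalities for noncommutative spherical means over cyclic groups}, preprint.
\bibitem{Gr16} J. Greenblatt, \emph{Dimensional asymptotics for norms of maximal averaging operators on Cartesian powers of finite graphs}, Ph.D. thesis, UCLA, 2016.
\bibitem{GKK14} J. Greenblatt, A. Kolla and B. Krause, \emph{Dimension-free $L^p$-maximal inequalities for spherical means in $\mathbb Z_{m+1}^N$}, preprint, 2014.
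\bibitem{HKS14} A. W. Harrow, A. Kolla and L. J. Schulman, \emph{Dimension-free $L_2$ maximal inequality for spherical means in the hypercube}, Theory Comput. \textbf{10} (2014), 55--75.
\bibitem{HR25} G. Hong and S. K. Ray, \emph{Noncommutative ergodic theorems for action of semisimple Lie groups}, arXiv preprint, 2025.
\bibitem{HNW26} M. Hormozi, J. Niksi\'nski and B. Wr\'obel, \emph{Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres}, arXiv:2609.10763.
\bibitem{JS26} K. Jin and Q. Su, \emph{Full-radius dimension-free maximal inequalities for discrete Euclidean balls}, arXiv:2609.08433.
\bibitem{JX07} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.
\bibitem{Kr13} B. Krause, \emph{Dimension-free maximal inequalities for spherical means in the hypercube}, preprint, 2013.
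\bibitem{LaS08} M. Larsen and A. Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. \textbf{174} (2008), 645--687.
\bibitem{LiS04} M. W. Liebeck and A. Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.
\bibitem{NeS94} A. Nevo and E. M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.
\bibitem{NeS97} A. Nevo and E. M. Stein, \emph{Analogs of Wiener's ergodic theorems for semisimple groups I}, Ann. of Math. \textbf{145} (1997), 565--595.
\bibitem{NW25} J. Niksi\'nski and B. Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions and lattice points in high-dimensional spheres and balls with small radii}, arXiv:2503.16952.
\bibitem{Ra77} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.
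\bibitem{St61} E. M. Stein, \emph{On the maximal ergodic theorem}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1894--1897.
\bibitem{St83} E. M. Stein, \emph{Some results in harmonic analysis in $\mathbb R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. \textbf{9} (1983), 71--73.
\bibitem{Wa77} A. J. Walker, \emph{An efficient method for generating discrete random variables with general distributions}, ACM Trans. Math. Software \textbf{3} (1977), 253--256.
\end{thebibliography}
\end{document}
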